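\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Local operators on Coxeter groups and\\ a complete invariant of left cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vogan's generalised $\tau$-invariant does not always separate Kazhdan--Lusztig left cells. We define generalised descents in an arbitrary Coxeter group of finite rank. Each of them is tested on finitely many inversions, and their definition uses only the standard basis of the Hecke algebra. We prove that they form a complete invariant of left cells. We also classify all local operators which respect the left cell modules, as the $*$-operations do. The results hold for every Coxeter group of finite rank with equal parameters. With unequal integer parameters they hold whenever Lusztig's properties P1--P15 do.
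\end{abstract}

\noindent\textbf{Keywords:} Coxeter groups, Hecke algebras, Kazhdan--Lusztig cells, asymptotic ring.\\
\textbf{MSC 2020:} Primary 20C08, Secondary 20F55.

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. The simplest invariant of a left cell of $W$ is its right descent set \cite{KL}. For Weyl groups, Vogan \cite{Vo} refined it by repeatedly applying operators attached to pairs of simple reflections. His invariant separates the left cells in types $A$ and $B$ \cite{Vo,Ga}, but not in type $D_6$. Bonnaf\'e and Geck \cite{BG} isolated the property of the $*$-operations which makes such a construction work. They called a map with this property \emph{left cellular}, and obtained invariants for all Coxeter groups and all weight functions.

Descent sets and $*$-operations are useful because they are \emph{local}: to evaluate them at $x\in W$, one only has to know whether $xr<x$ for a few reflections $r$. It is natural to ask whether local tests can tell all left cells apart, and whether there are enough local operations to account for the cell relations. For an infinite group this is far from clear, since there may be infinitely many left cells, and the left cell of a long word may depend on letters far from its right end. We shall answer both questions affirmatively.

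Let $\cH$ be the Hecke algebra of $W$ over $\Z[v,v^{-1}]$ with respect to a positive weight function. Let $\cL$ be the $\Z[v^{-1}]$-span of its standard basis $(T_w)_{w\in W}$. We call a subset $Y\subseteq W$ a \emph{generalised descent} if there is an element $h\in\cH$ such that, modulo $v^{-1}\cL$,
\[
T_xh\equiv T_x\quad\text{for all }x\in Y,\qquad\qquad T_xh\equiv 0\quad\text{for all }x\notin Y.
\]
For example, a suitable multiple of $T_s$ gives the set $\{x\in W\mid xs<x\}$. Let $\tau^\infty(x)$ be the set of generalised descents which contain $x$. We call $Y\subseteq W$ \emph{local} if there is a finite set $\Sigma$ of reflections such that membership of $x$ in $Y$ depends only on $\{r\in\Sigma\mid xr<x\}$.

In the two theorems below, P1--P15 are the properties listed in \cite[14.2]{Lu}, and $\ba$ is Lusztig's function. \emph{With equal parameters, P1--P15 hold for every $W$}, by \cite[Chap.~15]{Lu}, \cite{EW} and \cite{CH}. In that case both theorems are therefore unconditional.

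\begin{thm}\label{thmA}
Assume that P1--P15 hold.
\begin{itemize}
\item[\rm(a)] The generalised descents are exactly the local subsets of $W$ which are unions of left cells.
\item[\rm(b)] For every left cell $\Gamma$, there is a generalised descent $Y$ such that
\[\Gamma=\{x\in Y\mid \ba(x)\le\ba(\Gamma)\}.\]
\item[\rm(c)] Two elements $x,y\in W$ lie in the same left cell if and only if $\tau^\infty(x)=\tau^\infty(y)$.
\end{itemize}
\end{thm}

The proof rests on a classification of the local analogues of the $*$-operations. Let
\[\cO=\{h\in\cH\mid \cL h\subseteq\cL\}.\]
Each $h\in\cO$ induces an operator $\delta_h$ on $\cL/v^{-1}\cL$, a free abelian group with basis indexed by $W$. Let $\cE$ be the ring of all operators on this group which are local (Definition~\ref{deflocal}) and left cellular (Definition~\ref{defcell}).

\begin{thm}\label{thmB}
Assume that P1--P15 hold.
\begin{itemize}
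\item[\rm(a)] The map $h\mapsto\delta_h$ induces a ring isomorphism $\cO/v^{-1}\cO\cong\cE$.
\item[\rm(b)] The ring $\cE$ has a finite chain of two-sided ideals whose successive quotients are the summands $J_a$ of Lusztig's asymptotic ring $J$.
\item[\rm(c)] The right cells are the classes of the equivalence relation generated by ``$y$ occurs in the image of $x$ under some $\delta_h$''.
\end{itemize}
\end{thm}

When there are only finitely many left cells, these statements are close to known ones. For finite $W$ locality is no condition, and Geck \cite{Ge} has constructed $J$ from the leading terms of the standard basis in the irreducible representations. For affine Weyl groups, Lusztig \cite{Lu2} showed that $\cH$ and $J$ become isomorphic after extending scalars and completing. Descriptions of affine left cells by finitely many inversions go back to the sign types of Shi \cite{Sh} and Du \cite{Du}. In general, however, $J$ has no identity element, left cells are not local sets, and no finite family of local operators is enough (Corollary~\ref{compact} and Example~\ref{nofinite}).

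We do not prove P1--P15 for unequal parameters. They are known, for instance, in the quasi-split case \cite[Chap.~16]{Lu}, for complete Coxeter graphs and right-angled groups \cite{Xie}, and for hyperbolic groups of rank three \cite{GX}. Outside the known cases, our two theorems are conditional.

Section~\ref{s2} collects the facts about cells that we need. In Section~\ref{s3} we introduce local operators; the main outside ingredient there is a theorem of Dyer, Fishel, Hohlweg and Mark \cite{DFHM} on Shi arrangements. Section~\ref{s4} relates left cellular operators to $J$. In Section~\ref{s5} we prove Theorem~\ref{thmB} by decreasing induction on the values of $\ba$, a scheme which Xie \cite{Xie} uses for another purpose. Theorem~\ref{thmA} is proved in Section~\ref{s6}, which ends with an example and two open problems.

\medskip\noindent\textbf{Notation.}
We write $\ell$ for the length function and $\le$ for the Bruhat order. We say that $y$ is a \emph{suffix} of $x$ if $\ell(x)=\ell(xy^{-1})+\ell(y)$. For a set $\Sigma$ of reflections, put
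\[\cR_\Sigma(x)=\{r\in\Sigma\mid xr<x\}.\]
Let $A=\Z[v,v^{-1}]$ and $A_{\le0}=\Z[v^{-1}]$. Operators are written on the right.

\section{Weight functions, cells and the ring $J$}\label{s2}

Fix integers $p_s>0$ $(s\in S)$ which agree on conjugate generators. The algebra $\cH$ has the $A$-basis $(T_w)_{w\in W}$, and
\begin{equation}\label{mult}
T_xT_s=\begin{cases}T_{xs}&\text{if }xs>x,\\ T_{xs}+(v^{p_s}-v^{-p_s})T_x&\text{if }xs<x.\end{cases}
\end{equation}
Let $h\mapsto h^\flat$ be the $A$-linear anti-automorphism with $T_w^\flat=T_{w^{-1}}$.

Let $(C_w)_{w\in W}$ be the Kazhdan--Lusztig basis, denoted $(c_w)$ in \cite{Lu}. It is an $A_{\le0}$-basis of $\cL$, and $C_w\equiv T_w$ modulo $v^{-1}\cL$. We put
\[J=\cL/v^{-1}\cL,\]
for the moment only as an abelian group, and write $t_w$ for the common class of $T_w$ and $C_w$.

The preorders $\le_L,\le_R,\le_{LR}$ and the cell relations $\sim_L,\sim_R,\sim_{LR}$ are those of \cite[8.1]{Lu}. Thus $y\le_Rx$ whenever $C_y$ occurs in an element of $C_x\cH$. If $y$ is a suffix of $x$, then $x\le_Ly$. Each left cell $\Gamma$ carries a left $\cH$-module $[\Gamma]_A$ with basis indexed by $\Gamma$.

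By the theorem of Chen and Hu \cite{CH}, there is an integer $N\ge0$ such that
\begin{equation}\label{bound}
\cL\cdot\cL\subseteq v^N\cL.
\end{equation}
(The optimal $N$ is determined in \cite{HX}; we do not need it.) Write $C_xC_y=\sum_zh_{x,y,z}C_z$. Let $\ba(z)$ be the largest degree of $h_{x,y,z}$ as $x,y$ vary, so that $0\le\ba(z)\le N$. Let $\gamma_{x,y,z^{-1}}$ be the coefficient of $v^{\ba(z)}$ in $h_{x,y,z}$, and define a product on $J$ by
\[t_xt_y=\sum_z\gamma_{x,y,z^{-1}}\,t_z.\]
Let $J_a$ be the span of the $t_w$ with $\ba(w)=a$. Let $\cH_{\ge a}$ be the $A$-span of the $C_w$ with $\ba(w)\ge a$, and put $M_a=\cH_{\ge a}/\cH_{\ge a+1}$. We identify $M_a$ with $A\otimes_\Z J_a$ by sending the class of $C_w$ to $t_w$.

If P1--P15 hold, we have the following consequences; see \cite[Chaps.~14 and 18]{Lu}. They are all that we shall use.

\begin{itemize}
\item[(J1)] If $x\le_{LR}y$, then $\ba(x)\ge\ba(y)$. If $x\le_Ly$ and $\ba(x)=\ba(y)$, then $x\sim_Ly$. (These are P4 and P9.) Hence $\cH_{\ge a}$ is a two-sided ideal and $M_a$ is a bimodule. As a left module, $M_a$ is the direct sum of the $[\Gamma]_A$ with $\ba(\Gamma)=a$.

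\item[(J2)] If $t_z$ occurs in $t_xt_y$, then $z\sim_Rx$ and $z\sim_Ly$ (by P8). Left or right multiplication by $C_w$ on $M_a$ has matrix entries of degree at most $a$. Its coefficient of $v^a$ is left or right multiplication by $t_w$ on $J_a$.

\item[(J3)] The left action of $\cH$ on $M_a$ commutes with right multiplication by $J$. (Take the top coefficient in the second variable of P15.) By (J2), it follows that $J=\bigoplus_aJ_a$ is an associative ring, possibly without identity.

\item[(J4)] Each left cell $\Gamma$ contains a unique distinguished involution $d$, and $t_d$ occurs in $t_{x^{-1}}t_x$ for all $x\in\Gamma$. For a suitable sign, the element $e_\Gamma=\pm t_d$ satisfies
\[
t_xe_\Gamma=\begin{cases}t_x&\text{if }x\in\Gamma,\\0&\text{otherwise,}\end{cases}
\qquad
e_\Gamma t_x=\begin{cases}t_x&\text{if }x^{-1}\in\Gamma,\\0&\text{otherwise.}\end{cases}
\]
(This follows from P2, P3, P5, P6, P7 and P13.)
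\end{itemize}

\section{Local operators}\label{s3}

The results of this section hold for arbitrary weights, without P1--P15.

Let $\delta$ be a $\Z$-linear operator on $J$. We write $\delta(x,y)$ for the coefficient of $t_y$ in $t_x\delta$. We use the same notation for $A$-linear operators on $\cH$, with respect to the basis $(T_x)$.

\begin{defn}\label{deflocal}
Let $\Sigma$ be a finite set of reflections. The operator $\delta$ is \emph{$\Sigma$-local} if
\[\delta(x,xg)=\delta(y,yg)\qquad\text{for all $g,x,y\in W$ with }\cR_\Sigma(x)=\cR_\Sigma(y).\]
It is \emph{local} if it is $\Sigma$-local for some finite $\Sigma$.
\end{defn}

If $\delta$ is local, then the sets $\{x\mid t_x\delta=0\}$ and $\{x\mid t_x\delta=t_x\}$ are local. A subset $Y\subseteq W$ is local if and only if the coordinate projection onto the span of $\{t_x\mid x\in Y\}$ is local.

\begin{lem}\label{ring}
Sums and products of local operators are local. If $\delta$ is local, then the formula $\delta^\tr(x,y)=\delta(y,x)$ defines a local operator.
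\end{lem}

\begin{proof}
The assertion about sums is clear. Let $\delta$ be $\Sigma$-local. The map $\cR_\Sigma$ has finitely many fibres, so there is a finite set $G\subseteq W$ such that $\delta(x,xg)=0$ for all $x\in W$ and $g\notin G$. In particular $\delta^\tr$ is well defined, and
\[
\delta^\tr(x,xg)=\delta(xg,(xg)g^{-1}),\qquad
(\delta\delta')(x,xw)=\sum_{g\in G}\delta(x,xg)\,\delta'(xg,(xg)g^{-1}w).
\]
For a reflection $r$, we have $xgr<xg$ if and only if exactly one of the relations $gr<g$ and $x(grg^{-1})<x$ holds. So, for fixed $g$ and $\Sigma'$, the set $\cR_{\Sigma'}(xg)$ is determined by $\cR_{g\Sigma'g^{-1}}(x)$. Only finitely many $g$ matter in the two formulas, and the lemma follows.
\end{proof}

We need the following fact about Coxeter groups.

\begin{thm}[Dyer--Fishel--Hohlweg--Mark \cite{DFHM}]\label{shi}
There are finite sets of reflections $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$, whose union is the set of all reflections, with the following property. Every non-empty fibre of $\cR_{\Sigma_m}$ contains an element which is a suffix of all elements of that fibre.
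\end{thm}

Here $\Sigma_m$ corresponds to the set of $m$-small roots, which is finite by \cite{BH,Fu}. Up to taking inverses, the fibres are the regions of the $m$-Shi arrangement. It is proved in \cite{DFHM} that each region contains an $m$-low element, that is, one whose inversions all lie in the cone spanned by its $m$-small inversions. The inversion set of such an element is contained in that of every element of its region, which gives the statement above.

We write $\pi_m(x)$ for the element provided by Theorem~\ref{shi} in the fibre of $x$. Thus $\pi_m$ has finite image, and
\begin{equation}\label{pi}
\cR_{\Sigma_m}(\pi_m(x))=\cR_{\Sigma_m}(x),\qquad x\le_L\pi_m(x),\qquad \pi_m(\pi_{m+1}(x))=\pi_m(x).
\end{equation}
Every local operator is $\Sigma_m$-local for all large $m$.

Now consider the $A_{\le0}$-algebra $\cO=\{h\in\cH\mid\cL h\subseteq\cL\}$. By \eqref{bound}, it contains $v^{-N}\cL$. So for every $h\in\cH$ we have $v^{-n}h\in\cO$ when $n$ is large. For $h\in\cO$, let $\delta_h$ be the operator on $J$ induced by right multiplication by $h$. The map $h\mapsto\delta_h$ is a ring homomorphism. Its kernel consists of the $h$ with $\cL h\subseteq v^{-1}\cL$, so it equals $v^{-1}\cO$.

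\begin{prop}\label{uncond}
Let $h\in\cO$. Then $\delta_h$ is local, $h^\flat\in\cO$ and $\delta_{h^\flat}=\delta_h^\tr$. If $\delta_h(x,y)\ne0$, then $x\sim_Ry$.
\end{prop}

\begin{proof}
By \eqref{mult}, right multiplication by $T_s$ on $\cH$ is $\{s\}$-local and has a symmetric matrix. Hence, by Lemma~\ref{ring}, right multiplication by any $h\in\cH$ is local, and its transpose is right multiplication by $h^\flat$. This gives the first three assertions.

If $\delta_h(x,y)\ne0$, then $C_y$ occurs in $C_xh$, so $y\le_Rx$. Since $\delta_{h^\flat}(y,x)\neq0$ as well, we also have $x\le_Ry$.
\end{proof}

\begin{rem}
The proof shows that membership of a given $h$ in $\cO$ is a finite condition. It suffices to compute $T_xh$ for $x$ in the image of a suitable $\pi_m$. The same computation determines $\delta_h$, and decides whether $h$ defines a generalised descent. No Kazhdan--Lusztig polynomial is needed.
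\end{rem}

\begin{exmp}\label{examples}
(a) The element $v^{-p_s}T_s$ defines the generalised descent $\{x\mid xs<x\}$.

(b) Suppose that $st$ has order $3$, and let $h=v^{-p_s}(T_{st}-T_{ts})$. A calculation in $\langle s,t\rangle$ shows that $h\in\cO$ and
\[
t_x\delta_h=\begin{cases}\phantom{-}t_{x^*}&\text{if }xs<x<xt,\\ -t_{x^*}&\text{if }xt<x<xs,\\ \phantom{-}0&\text{otherwise,}\end{cases}
\]
where $x\mapsto x^*$ is the $*$-operation of \cite[\S4]{KL}.

(c) Let $W$ be a free product of groups of order $2$. Let $q\in S$, and let $g\in W$ be a word all of whose letters have weight less than $p_q$. By \eqref{mult}, a product $T_xT_w$ equals $T_{xw}$ plus one further term for each letter $s$ cancelled in $xw$, and that term has coefficient $v^{p_s}-v^{-p_s}$. It follows that $v^{-p_q}T_{g^{-1}qg}$ defines a generalised descent, namely the set of words ending in $qg$.
\end{exmp}

\section{Left cellular operators}\label{s4}

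\noindent\textbf{Hypothesis.} \emph{From now on, we assume that P1--P15 hold.}

\medskip
By (J1), we may identify $A\otimes_\Z J=\bigoplus_aM_a$ with the direct sum of all the left cell modules $[\Gamma]_A$.

\begin{defn}\label{defcell}
An operator $\delta$ on $J$ is \emph{left cellular} if its $A$-linear extension is an endomorphism of the left $\cH$-module $\bigoplus_\Gamma[\Gamma]_A$. We write $\cE$ for the ring of operators which are both local and left cellular.
\end{defn}

This is the linear form of \cite[Def.~4.1]{BG}. A left cellular map $f\colon W\to W$ in the sense of that definition gives the left cellular operator $t_x\mapsto t_{f(x)}$. Suppose that $f$ is the left extension of such a map on a finite parabolic subgroup $W_I$, as in \cite[Thm.~6.2]{BG}. Then the operator lies in $\cE$, with $\Sigma$ the set of reflections of $W_I$.

\begin{lem}\label{Jlinear}
An operator $\delta$ on $J$ is left cellular if and only if it commutes with left multiplication by $J$. In that case it preserves each $J_a$, and $t_x\delta=t_x\cdot(e_\Gamma\delta)$ for all $x$ in a left cell $\Gamma$.
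\end{lem}

\begin{proof}
Suppose that $\delta$ is left cellular, and let $\delta_{ab}\colon M_a\to M_b$ be its components. For $w,x\in W$ with $\ba(x)=a$, we have
\[(C_w\cdot t_x)\delta_{ab}=C_w\cdot(t_x\delta_{ab}).\]
The matrix of $\delta_{ab}$ has integer entries. We compare the coefficients of $v^{\max(a,b)}$, using (J2). If $a>b$, we get $(t_wt_x)\delta_{ab}=0$. If $a<b$, we get $t_w(t_x\delta_{ab})=0$. Since $w$ is arbitrary, (J4) gives $\delta_{ab}=0$ in both cases. If $a=b$, we get $(t_wt_x)\delta_{aa}=t_w(t_x\delta_{aa})$. So $\delta$ commutes with left multiplication by $J$.

Conversely, suppose that $\delta$ has this property. Let $x\in\Gamma$ and $a=\ba(\Gamma)$. Then $t_x\delta=(t_xe_\Gamma)\delta=t_x\cdot(e_\Gamma\delta)$, which lies in $J_a$. By (J3), the restriction of $\delta$ to $[\Gamma]_A$ is $\cH$-linear.
\end{proof}

\begin{prop}\label{into}
If $h\in\cO$, then $\delta_h\in\cE$. The restriction of $\delta_h$ to $J_a$ is the constant term of right multiplication by $h$ on $M_a$.
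\end{prop}

\begin{proof}
By Proposition~\ref{uncond} and (J1), $\delta_h$ is local and preserves each $J_a$. Right multiplication by $h$ has entries in $A_{\le0}$ with respect to the basis $(C_x)$, and its constant term is $\delta_h$. This gives the second assertion.

In the bimodule $M_a$ we have $(C_w\cdot t_x)\cdot h=C_w\cdot(t_x\cdot h)$. The coefficient of $v^a$ in this identity reads $(t_wt_x)\delta_h=t_w(t_x\delta_h)$. So $\delta_h$ is left cellular by Lemma~\ref{Jlinear}.
\end{proof}

\section{Lifting to the Hecke algebra}\label{s5}

Let $\cE_{\ge a}$ be the set of $\delta\in\cE$ which vanish on $J_b$ for all $b<a$. By Lemma~\ref{Jlinear}, these sets are two-sided ideals, and
\[\cE=\cE_{\ge0}\supseteq\cE_{\ge1}\supseteq\cdots\supseteq\cE_{\ge N+1}=0.\]
The ideal $\cH_{\ge a}$ annihilates $M_b$ for $b<a$. So Proposition~\ref{into} shows that $\delta_h\in\cE_{\ge a}$ for all $h\in\cO\cap\cH_{\ge a}$.

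An element of $\cE$ may be non-zero on infinitely many left cells. The next lemma shows that this cannot happen at the smallest value of $\ba$ where it is non-zero.

\begin{lem}\label{symbol}
Let $\delta\in\cE_{\ge a}$. There is a unique element $\sigma_a(\delta)\in J_a$ such that $\delta$ acts on $J_a$ as right multiplication by $\sigma_a(\delta)$. The map $\sigma_a\colon\cE_{\ge a}\to J_a$ is a ring homomorphism with kernel $\cE_{\ge a+1}$.
\end{lem}

\begin{proof}
Choose $m$ such that $\delta$ is $\Sigma_m$-local. Let $x\in W$ satisfy $\ba(x)=a$ and $t_x\delta\ne0$, and put $x_0=\pi_m(x)$. Locality gives $t_{x_0}\delta\ne0$, so $\ba(x_0)\ge a$. Since $x\le_Lx_0$, (J1) yields $\ba(x_0)=a$ and $x\sim_Lx_0$.

The image of $\pi_m$ is finite. Hence $\delta$ vanishes on all but finitely many left cells $\Gamma$ with $\ba(\Gamma)=a$, and the sum
\[j=\sum_{\ba(\Gamma)=a}e_\Gamma\delta\]
is finite. If $\ba(x)=a$, then $t_xj=\sum_\Gamma(t_xe_\Gamma)\delta=t_x\delta$. By (J4), $j$ is the only element of $J_a$ with this property. The remaining assertions follow at once.
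\end{proof}

\begin{thm}\label{lift}
For every $a\ge0$, the following hold.
\begin{itemize}
\item[\rm(a)] If $\ba(z)=a$, there is an element $h_z\in\cO$ with $h_z\in v^{-a}C_z+\cH_{\ge a+1}$. It satisfies $\sigma_a(\delta_{h_z})=t_z$.
\item[\rm(b)] Every element of $\cE_{\ge a}$ has the form $\delta_h$ with $h\in\cO\cap\cH_{\ge a}$.
\end{itemize}
\end{thm}

\begin{proof}
We use decreasing induction on $a$. There is nothing to prove if $a>N$. Assume that (b) holds for $a+1$.

(a) Let $X$ be the coset $v^{-a}C_z+\cH_{\ge a+1}$. Every $h\in X$ acts on the right as zero on $M_b$ for $b<a$, and as $v^{-a}C_z$ on $M_a$. By (J2), the latter action has entries in $A_{\le0}$, and its constant term is right multiplication by $t_z$.

Let $n\ge0$ be the least integer such that $v^{-n}h\in\cO$ for some $h\in X$, and fix such an $h$. Suppose that $n>0$. Then the action of $v^{-n}h$ on $M_b$ has constant term zero for all $b\le a$. By Proposition~\ref{into},
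\[\delta_{v^{-n}h}\in\cE_{\ge a+1}.\]
By induction, $\delta_{v^{-n}h}=\delta_{h'}$ for some $h'\in\cO\cap\cH_{\ge a+1}$. Thus $v^{-n}h-h'\in v^{-1}\cO$, which means that
\[v^{-(n-1)}(h-v^nh')\in\cO.\]
Since $h-v^nh'\in X$, this contradicts the choice of $n$. So $n=0$, and we take $h_z=h$. The equality $\sigma_a(\delta_{h_z})=t_z$ follows from Proposition~\ref{into}.

(b) Let $\delta\in\cE_{\ge a}$. By Lemma~\ref{symbol}, we can write $\sigma_a(\delta)$ as a finite sum $\sum_zc_zt_z$ with $c_z\in\Z$. Put $h=\sum_zc_zh_z\in\cO\cap\cH_{\ge a}$. Then $\delta-\delta_h\in\cE_{\ge a+1}$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (a) follows from Proposition~\ref{into} and from Theorem~\ref{lift}(b) with $a=0$. By Lemma~\ref{symbol} and Theorem~\ref{lift}(a), the map $\sigma_a$ induces an isomorphism $\cE_{\ge a}/\cE_{\ge a+1}\cong J_a$. This is (b).

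By Proposition~\ref{uncond}, the relation in (c) only links elements of the same right cell. Conversely, let $z\in W$, and let $d$ be the distinguished involution in its right cell. Then $t_d\delta_{h_z}=t_dt_z=\pm t_z$. So every element of a right cell is linked to the distinguished involution of that cell.
\end{proof}

Every left cellular operator can now be approximated by local ones.

\begin{cor}\label{approx}
Let $\delta$ be a left cellular operator, and let $\mathcal C$ be a finite set of left cells. Then there is an $h\in\cO$ such that $\delta_h$ and $\delta$ agree on every cell in $\mathcal C$. In particular, a bijection between two left cells which induces an isomorphism of their modules is the restriction of a local left cellular operator.
\end{cor}

\begin{proof}
Suppose that $\delta'\in\cE$ agrees with $\delta$ on the cells $\Gamma\in\mathcal C$ with $\ba(\Gamma)<a$. Let $j$ be the sum of the elements $e_\Gamma(\delta-\delta')$ over the cells $\Gamma\in\mathcal C$ with $\ba(\Gamma)=a$. Choose $\delta''\in\cE_{\ge a}$ with $\sigma_a(\delta'')=j$. By Lemma~\ref{Jlinear}, $\delta'+\delta''$ agrees with $\delta$ on the cells $\Gamma\in\mathcal C$ with $\ba(\Gamma)\le a$. Induction on $a$ and Theorem~\ref{thmB}(a) give the first assertion. For the second, extend the bijection by zero on the other left cells.
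\end{proof}

\section{A complete invariant of left cells}\label{s6}

Let $\Gamma$ be a left cell and let $a=\ba(\Gamma)$. By Theorem~\ref{lift}, we can fix an operator $\varepsilon_\Gamma\in\cE_{\ge a}$ with $\sigma_a(\varepsilon_\Gamma)=e_\Gamma$. It preserves each $J_b$ and is zero on $J_b$ for $b<a$. On $J_a$ it is the coordinate projection attached to $\Gamma$. Hence
\begin{equation}\label{eps}
t_x\varepsilon_\Gamma=t_x\varepsilon_\Gamma^\tr=\begin{cases}t_x&\text{if }x\in\Gamma,\\0&\text{if }x\notin\Gamma\text{ and }\ba(x)\le a.\end{cases}
\end{equation}
So $Y_\Gamma=\{x\in W\mid t_x\varepsilon_\Gamma=t_x\}$ is a local set, and
\begin{equation}\label{YG}
\{x\in Y_\Gamma\mid\ba(x)\le\ba(\Gamma)\}=\Gamma.
\end{equation}

We say that a subset of $W$ \emph{splits} a left cell if it meets the cell without containing it. The set $Y_\Gamma$ may split left cells with a larger value of $\ba$. To repair this, we study limits of sequences in $W$.

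\begin{defn}
A sequence $(x_n)$ in $W$ \emph{tends to} the left cell $\Gamma$ if, for every sufficiently large $m$, we have $\pi_m(x_n)\in\Gamma$ for all but finitely many $n$.
\end{defn}

\begin{lem}\label{limit}
Every sequence in $W$ has a subsequence which tends to a left cell $\Gamma$. If the terms lie in pairwise distinct left cells and all have $\ba$-value $b$, then $\ba(\Gamma)<b$.
\end{lem}

\begin{proof}
Each $\pi_m$ has finite image. By a diagonal argument, we can pass to a subsequence such that, for every $m$, the sequence $(\pi_m(x_n))_n$ is eventually constant. Call its final value $x^{(m)}$. By \eqref{pi}, we have $x^{(m+1)}\le_Lx^{(m)}$. So the integers $\ba(x^{(m)})$ are non-decreasing, and they are bounded by $N$. By (J1), the elements $x^{(m)}$ lie in one left cell $\Gamma$ for all large $m$.

For the second assertion, fix such an $m$. For all large $n$ we have $x_n\le_Lx^{(m)}$, so $\ba(\Gamma)\le b$. If equality held, then (J1) would put all these $x_n$ in $\Gamma$, contrary to the assumption.
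\end{proof}

\begin{prop}\label{split}
Let $Y\subseteq W$ be a local set which splits no left cell of $\ba$-value less than $b$. Then $Y$ splits only finitely many left cells of $\ba$-value $b$.
\end{prop}

\begin{proof}
Suppose that $Y$ splits pairwise distinct left cells $\Gamma_1,\Gamma_2,\dots$ of $\ba$-value $b$. Let $x_n$ be the distinguished involution of $\Gamma_n$. Choose $y_n\in\Gamma_n$ such that exactly one of $x_n,y_n$ lies in $Y$. By (J4),
\begin{equation}\label{linked}
t_{y_n}\text{ occurs in an element of }Jt_{x_n},\quad\text{and}\quad t_{x_n}\text{ occurs in an element of }Jt_{y_n}.
\end{equation}
By Lemma~\ref{limit}, we may assume that $(x_n)$ tends to a left cell $\Gamma$ and $(y_n)$ tends to a left cell $\Gamma'$, both of $\ba$-value less than $b$. From here on we only use properties which are symmetric in the two sequences. So we may also assume that $\ba(\Gamma')\le\ba(\Gamma)$.

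By Lemma~\ref{ring}, the operator $\varepsilon_\Gamma^\tr$ is local. Choose $m$, and then $n$, so large that:
\begin{itemize}
\item membership of an element $x$ in $Y$ depends only on $\cR_{\Sigma_m}(x)$;
\item $\varepsilon_\Gamma$ and $\varepsilon_\Gamma^\tr$ are $\Sigma_m$-local;
\item $\pi_m(x_n)\in\Gamma$ and $\pi_m(y_n)\in\Gamma'$.
\end{itemize}
Exactly one of $\pi_m(x_n),\pi_m(y_n)$ lies in $Y$. Since $Y$ does not split $\Gamma$, we have $\Gamma\ne\Gamma'$. Apply \eqref{eps} to $\pi_m(x_n)$ and $\pi_m(y_n)$. By locality, we obtain
\[t_{x_n}\varepsilon_\Gamma=t_{x_n}\qquad\text{and}\qquad t_{y_n}\varepsilon_\Gamma^\tr=0.\]
The operator $\varepsilon_\Gamma$ commutes with left multiplication by $J$. So the first equation shows that $Jt_{x_n}$ lies in the image of $\varepsilon_\Gamma$. The second equation says that $t_{y_n}$ occurs in no element of this image. This contradicts \eqref{linked}.
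\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(a) For $Y\subseteq W$, let $P_Y$ be the coordinate projection of $J$ attached to $Y$. By definition, $Y$ is a generalised descent if and only if $P_Y=\delta_h$ for some $h\in\cO$. By Theorem~\ref{thmB}(a), this means that $Y$ is local and $P_Y$ is left cellular.

If $Y$ is a union of left cells, then $P_Y$ is clearly left cellular. Conversely, suppose that $P_Y$ is left cellular. Lemma~\ref{Jlinear} gives $t_xP_Y=t_x\cdot(e_\Gamma P_Y)$ for $x\in\Gamma$. So $x\in Y$ if and only if the distinguished involution of $\Gamma$ lies in $Y$. Hence $Y$ is a union of left cells.

(b) Let $a=\ba(\Gamma)$. For $b=a,\dots,N$, we construct a local set $Y_b$ which splits no left cell of $\ba$-value at most $b$, and which satisfies
\[\{x\in Y_b\mid\ba(x)\le a\}=\Gamma.\]
By \eqref{YG}, we can take $Y_a=Y_\Gamma$. Suppose that $Y_{b-1}$ has been constructed. By Proposition~\ref{split}, it splits only finitely many left cells $\Gamma_1,\dots,\Gamma_k$ of $\ba$-value $b$. Put
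\[Y_b=Y_{b-1}\cup Y_{\Gamma_1}\cup\dots\cup Y_{\Gamma_k}.\]
This is a finite union of local sets, so it is local. By \eqref{YG}, its elements of $\ba$-value at most $b$ are those of $Y_{b-1}\cup\Gamma_1\cup\dots\cup\Gamma_k$. So $Y_b$ has the required properties. The set $Y_N$ is a local union of left cells, hence a generalised descent by (a).

(c) If $x\sim_Ly$, then $\tau^\infty(x)=\tau^\infty(y)$ by (a). Otherwise, we may assume that $\ba(y)\le\ba(x)$. Applying (b) to the left cell of $x$, we obtain a generalised descent which contains $x$ but not $y$.
\end{proof}

By Theorem~\ref{thmA}(a), the generalised descents form a countable Boolean algebra. We use them as a basis for a topology on the set of left cells.

\begin{cor}\label{compact}
The set of left cells of $W$ is a compact Hausdorff space. It is finite if and only if every left cell is a local subset of $W$.
\end{cor}

\begin{proof}
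The space is Hausdorff by Theorem~\ref{thmA}(c). Suppose that $(x_n)$ tends to $\Gamma$, and let $Y$ be a generalised descent containing $\Gamma$. Since $Y$ is local, we have $x_n\in Y$ for all large $n$. So Lemma~\ref{limit} shows that every sequence of left cells has a convergent subsequence. As the topology has a countable basis, the space is compact.

By Theorem~\ref{thmA}(a), a left cell is local if and only if it is an isolated point. Finally, a compact Hausdorff space is finite if and only if it is discrete.
\end{proof}

Vogan's construction iterates a finite family of operators. The next example shows that an infinite family cannot be avoided in general, even inside a single two-sided cell.

\begin{exmp}\label{nofinite}
Let $W$ be the free product of four groups of order $2$, with generators $s,t,r,u$ of weights $1,1,2,3$ respectively. Here P1--P15 hold and the cells are known \cite{SY,Xie}. The left cell of a non-empty word corresponds to its suffix beginning at the last letter of maximal weight. Right cells are described symmetrically. In particular, the elements
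\[x_n=u(st)^nr\qquad(n\ge1)\]
lie in one right cell and in pairwise distinct left cells. They are separated by the generalised descents of Example~\ref{examples}(c).

Let $\cE'$ be the subring generated by finitely many elements of $\cE$. Choose $k\ge1$ such that these generators are $\Sigma$-local, where $\Sigma$ is the set of reflections of length at most $2k+1$. Then $\cR_\Sigma(z)$ depends only on the last $k+1$ letters of $z$.

Let $y=(st)^kr$. Every element $z$ of the right cell of $y$ begins with $y$. So, for $n\ge k$ and $g=u(st)^{n-k}$, we have $\cR_\Sigma(gz)=\cR_\Sigma(z)$. Each generator $\delta$ therefore satisfies $\delta(gz,gz')=\delta(z,z')$ for all such $z$ and all $z'\in W$. Since the generators preserve right cells, this identity extends to all $\delta\in\cE'$. As $gy=x_n$, we get
\[\delta(x_n,x_nw)=\delta(y,yw)\qquad\text{for all }\delta\in\cE',\ w\in W,\ n\ge k.\]
Thus no element of $\cE'$ distinguishes between $x_k,x_{k+1},\dots$. In particular, $\cE$ is not finitely generated.
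\end{exmp}

We end with two open problems.

First, the invariant $\tau^\infty$ is defined for every weight function. It would be interesting to prove Theorem~\ref{thmA}(c) without P1--P15. A generalised descent which splits a left cell would give a counterexample to Lusztig's conjectures.

Second, for $s\in S$ the set $\{x\mid x\le_Ls\}=\{x\mid xs<x\}$ is local. Is $\{x\mid x\le_Ly\}$ local for every $y\in W$? By Theorem~\ref{shi}, this would mean that there is a finite set $F_y$ such that $x\le_Ly$ if and only if $x$ has a suffix in $F_y$. Our argument does not reach this statement, because the ring $J$ does not record the relations between cells with different values of $\ba$.

\end{document}
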